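# Competitive Sequential Screening: A Shorter Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball, Kattwinkel, and Knoepfle (2026) characterize the equilibrium of a Hotelling duopoly in which firms sell options to a consumer who is still learning his tastes. We give a shorter, self-contained proof of their theorem. A firm's virtual surplus is the height of a tangent to a convex function, less a penalty for leaving the consumer unserved. Adding the two firms' optimality conditions shows that equilibrium strike prices cannot jump. The intermediate value theorem then delivers uniqueness. The argument also proves more. For uniqueness, the average valuation need only exceed the threshold used for existence, rather than reach 7/2 times that threshold. The taste shock need not be symmetric or log-concave.

## 1 Introduction

A seller who meets consumers before they know their valuations can screen them with a menu of options (Courty and Li, 2000). Ball, Kattwinkel, and Knoepfle (2026), henceforth BKK, ask what happens when two differentiated sellers do so at once and a consumer can hold an option from each. Their main theorem exhibits an equilibrium in which every strike price is twice its monopoly level. Let $v_0$ be the consumer's average valuation, and let $M$ be the maximum of the reciprocal of the type density. BKK verify the equilibrium for $v_0\ge M$ and prove that it is essentially unique for $v_0\ge\frac72M$.

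Uniqueness is the hard part. Against an arbitrary rival menu, a firm would like to move each type to the candidate strike price. But if it cuts its strike price, the consumer may switch to a much higher strike price at the rival and then buy nothing. BKK control this effect with a numerical bound on equilibrium prices. To prove the bound, they locate a large jump in prices and constrain its endpoints through three separate deviations. They then rule it out with a fourth deviation and an estimate that uses the symmetry and unimodality of the taste shock. Their proof of the theorem takes twelve lemmas.

We show directly that equilibrium prices have no jumps at all. At a jump, an interval of consumers switches from one product to the other. Each firm passes up these consumers on one side of the jump. It is willing to do so only if their average valuation for its product is at most its candidate strike price. The two valuations sum to $2v_0$, while the two candidate prices sum to at most $2M$. So a jump is impossible when $v_0>M$. Once prices are continuous, each price cut that we need leads to a price that another type already selects, and such a cut keeps the market covered.

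The routine parts of the proof also shorten. We work with menus throughout, so no direct mechanisms or second-period envelope formulas appear. One formula implements every monotone price rule, and one first-order argument verifies the consumer's choices. The whole proof uses five short lemmas and cites only the envelope theorem.

Section 2 sets out BKK's model. Section 3 states the theorem and explains the argument. Section 4 concludes. Appendix A contains the complete proof.

### 1.1 Related literature

The closest work is BKK, and we know of no other proof of their theorem. The model, the equilibrium, and the idea of maximizing virtual surplus pointwise while tracking the consumer's choice at the rival are theirs. Our Lemmas 1 and 2 rework their Lemmas 3–7. Our coverage, endpoint, and fee arguments adapt their Lemmas 8, 9, and 12. The idea of testing deviations on either side of a jump comes from their Lemma 11. What is new is the tangent reading of virtual surplus (Lemma 3), the exclusion of all jumps by adding the firms' conditions (Lemma 5), and the deduction of prices from continuity. These replace BKK's Lemmas 10 and 11.

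Summarizing a rival's menu by the agent's indirect utility is a standard device in common agency; see Martimort and Stole (2009) and Feng (2026). Continuity cannot be presumed in such games. Martimort, Semenov, and Stole (2018) find discontinuous equilibria in a model of intrinsic common agency.

Our monotonicity lemma is an instance of the arguments in Milgrom and Shannon (1994). The schedule used for implementation is the familiar generalized conjugate of the consumer's utility, in the tradition of Rochet (1987). We prove both facts directly.

## 2 Model

### 2.1 Setting

**Environment.** Firms $A$ and $B$ each sell one product at zero cost. A consumer at position $\theta\in\mathbb R$ values the products at $v_A=v_0-\theta$ and $v_B=v_0+\theta$. His utility is quasilinear. He can use at most one product and can discard either.

**Information.** The position is $\theta=\gamma+\varepsilon$. The consumer privately sees his type $\gamma\in\Gamma=[\underline\gamma,\bar\gamma]$ before contracting, where $\underline\gamma<\bar\gamma$. He sees the independent shock $\varepsilon$ afterward. Their distribution functions are $G$ and $F$.

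**Assumption 1 (Regularity).**

1. $G$ has a continuous, strictly positive, log-concave density $g$ on $\Gamma$.
2. $F$ is continuous and strictly increasing on $\mathbb R$, and has a finite mean.

BKK further require $F$ to have a symmetric, log-concave density. We do not.

**Contracting.** The firms simultaneously post *schedules*, which are lower semicontinuous functions $s_i\colon[0,\infty)\to[0,\infty]$. Paying the fee $s_i(p)$ entitles the consumer to buy product $i$ later at the strike price $p$. Declining to contract is recorded as $p=\infty$, with $s_i(\infty)=0$. The consumer chooses a strike price $a$ at firm $A$ and a strike price $b$ at firm $B$. He then sees $\theta$ and decides what to buy.

**Payoffs.** Before fees, the pair $(a,b)\in[0,\infty]^2$ is worth
$$W(a,b,\gamma)=\mathbb E_{\theta|\gamma}\big[\max\{0,\ v_A-a,\ v_B-b\}\big]$$
to type $\gamma$. His demands are
$$Q_A(a,b,\gamma)=\mathbb P_{\theta|\gamma}\big(v_A-a>(v_B-b)_+\big),\qquad Q_B(a,b,\gamma)=\mathbb P_{\theta|\gamma}\big(v_B-b>(v_A-a)_+\big).$$
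With probability $Q_0=1-Q_A-Q_B$ he uses neither product. Ties have probability zero, so under optimal purchasing the firms earn $s_A(a)+aQ_A$ and $s_B(b)+bQ_B$ from this type. We set $\infty\cdot0=0$.

### 2.2 Equilibrium

A pair $(a,b)$ is *optimal* for type $\gamma$ if it maximizes $W(a,b,\gamma)-s_A(a)-s_B(b)$. In a *consumer best response*, every type selects an optimal pair and then purchases optimally at every position.

**Definition 1 (Equilibrium).** An *equilibrium* consists of two schedules and a consumer best response with the following property. If either firm changes its schedule, some best response to the new schedules gives that firm no more than its original expected revenue.

An equilibrium is *essentially unique* if, in every equilibrium, all but finitely many types select the same strike prices and pay the same fees as in that one.

## 3 Equilibrium analysis

### 3.1 Equilibrium characterization

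Let $M=\max_{\gamma\in\Gamma}1/g(\gamma)$, and define
$$a^*(\gamma)=\frac{2G(\gamma)}{g(\gamma)},\qquad b^*(\gamma)=\frac{2(1-G(\gamma))}{g(\gamma)},\qquad \bar a=\frac2{g(\bar\gamma)},\qquad \bar b=\frac2{g(\underline\gamma)}.$$
We have $b^*(\gamma)=2\int_0^{\bar\gamma-\gamma}g(\gamma+t)/g(\gamma)\,dt$. By log-concavity, the positive integrand weakly decreases in $\gamma$. Hence $b^*$ falls strictly and continuously from $\bar b$ to $0$. Likewise, $a^*$ rises strictly and continuously from $0$ to $\bar a$. We can therefore define continuous functions $Q_A^*$ on $[0,\bar a]$ and $Q_B^*$ on $[0,\bar b]$ by
$$Q_A^*(a^*(\gamma))=Q_A(a^*(\gamma),b^*(\gamma),\gamma),\qquad Q_B^*(b^*(\gamma))=Q_B(a^*(\gamma),b^*(\gamma),\gamma).$$

**Theorem 1 (Equilibrium characterization).** *Suppose $v_0\ge M$. The following profile is an equilibrium.*

- *The firms post the schedules*
$$s_A^*(a)=\mathbb E_{\theta|\bar\gamma}\big[(v_A-\bar a-(v_B)_+)_+\big]+\int_{a\wedge\bar a}^{\bar a}Q_A^*(t)\,dt,$$
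$$s_B^*(b)=\mathbb E_{\theta|\underline\gamma}\big[(v_B-\bar b-(v_A)_+)_+\big]+\int_{b\wedge\bar b}^{\bar b}Q_B^*(t)\,dt.$$
- *Type $\gamma$ selects $(a^*(\gamma),b^*(\gamma))$. He buys $B$ if $v_B-b^*(\gamma)\ge v_A-a^*(\gamma)$, and he buys $A$ otherwise.*

*If $v_0>M$, this equilibrium is essentially unique. In every equilibrium, each type in $(\underline\gamma,\bar\gamma)$ selects these strike prices and pays these fees.*

Since $\frac72M>M$, this statement contains Theorem 1 of BKK. When types are uniform on $[-1,1]$, their condition for uniqueness is $v_0\ge7$ and ours is $v_0>2$.

### 3.2 Proof approach: Equilibrium verification

Fix a schedule $s_A$. If type $\gamma$ holds the strike price $b$ at firm $B$, his utility before paying firm $B$'s fee is
$$\Psi(b,\gamma)=\max_{a\in[0,\infty]}\big\{W(a,b,\gamma)-s_A(a)\big\}.$$
Let $P(b,\gamma)$ be the set of maximizers, which we call *responses* to $b$. Define
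$$T(a,b,\gamma)=\Psi(b,\gamma)+\big(b-b^*(\gamma)\big)Q_B(a,b,\gamma),\qquad V=T-\tfrac12b^*(\gamma)\,Q_0. \tag{1}$$
Up to a constant and the utility of the lowest type, firm $B$'s revenue is the expectation of the virtual surplus $V$.

The term $T$ has a geometric meaning. The function $\Psi(\cdot,\gamma)$ is strictly convex. For each response $a$ to $b$, it has a tangent at $b$ with slope $-Q_B(a,b,\gamma)$. The number $T$ is the height of this tangent above the point $b^*(\gamma)$. This height rises whenever the point of tangency moves toward $b^*(\gamma)$. In particular, $V\le T\le\Psi(b^*(\gamma),\gamma)$. The profile in Theorem 1 attains this bound for every type, so firm $B$ cannot do better.

### 3.3 Proof approach: Essential uniqueness

Call a pair $(a,b)$ *covered* if $a+b\le2v_0$, which is exactly when $Q_0=0$. By (1), moving a type's strike price toward $b^*(\gamma)$ raises $V$ as long as the resulting pair is covered. A first deviation shows that equilibrium pairs are covered.

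Suppose that firm $B$'s equilibrium price jumps down at a type $\gamma_0$. Every skipped price is a move toward $b^*(\gamma_0)$ from one side of the jump. Since the firm does not make this move, every skipped price must uncover the market. Thus firm $B$ faces monopoly demand across the whole gap. This forces firm $A$'s price to jump as well, and the same reasoning applies to firm $A$.

Let $D$ be the set of positions that switch from $A$ to $B$ at the jump. Firm $B$ could win them by extending its low price to slightly lower types. Firm $A$ could win them by extending its low price to slightly higher types. Neither does, so for type $\gamma_0$,
$$\mathbb E[v_B\mid D]\le b^*(\gamma_0)\qquad\text{and}\qquad\mathbb E[v_A\mid D]\le a^*(\gamma_0).$$
Adding gives $2v_0\le2/g(\gamma_0)$, which is false. So prices are continuous, and two more deviations identify them as $a^*$ and $b^*$.

## 4 Conclusion

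Uniqueness in BKK's duopoly rests on the identity $v_A+v_B=2v_0$. When the market is strictly covered at the candidate prices, the firms cannot both be content to pass up the same consumers. The shape of the taste shock plays no role.

The proof uses the strict inequality $v_0>1/g(\gamma)$ only at interior types. A log-concave density is minimized at an interior point only if it is constant. Uniqueness therefore extends to $v_0=M$ unless $G$ is uniform, a case that we leave open. BKK also show that their equilibrium withstands deviations to stochastic mechanisms. That result lies outside their Theorem 1, and we have not revisited it.

## A Proofs

### A.1 Preliminaries

Replacing $(\gamma,\varepsilon)$ with $(-\gamma,-\varepsilon)$ exchanges the firms and preserves Assumption 1. So every statement about firm $B$ has a *mirror image* for firm $A$.

When its own price is finite, each demand is given by
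$$Q_A=F\Big(\min\big\{\tfrac{b-a}2,\ v_0-a\big\}-\gamma\Big),\qquad Q_B=1-F\Big(\max\big\{\tfrac{b-a}2,\ b-v_0\big\}-\gamma\Big).$$
Let $S(b,\gamma)=\mathbb P_{\theta|\gamma}(v_B>b)$ denote monopoly demand. These formulas and dominated convergence give the following facts.

- **(F1)** $W$, $Q_A$, and $Q_B$ are continuous on the compact set $[0,\infty]^2\times\Gamma$. The partial derivatives of $W$ are $W_a=-Q_A$, $W_b=-Q_B$, and $W_\gamma=Q_B-Q_A$.
- **(F2)** Each demand weakly increases in the rival's price. When its own price is finite, it is positive, strictly decreasing in that price, and strictly monotone in $\gamma$ (decreasing for $Q_A$, increasing for $Q_B$).
- **(F3)** $Q_0$ weakly increases in both prices and vanishes exactly at covered pairs. For finite $b$, we have $Q_B\le S$, with equality if and only if $a+b\ge2v_0$.

Since $W$ is continuous and schedules are lower semicontinuous, optimal pairs and responses exist. For the same reason, if $\gamma_n\to\gamma$, any limit of optimal pairs for $\gamma_n$ is optimal for $\gamma$, and likewise for responses to a fixed $b$. The function $\Psi$ is continuous because $W$ is uniformly continuous. Hence $V$ is continuous wherever $b$ is finite. It is bounded because $bQ_B\le\mathbb E_{\theta|\gamma}[(v_B)_+]$.

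We use the envelope theorem in the following form (Milgrom and Segal, 2002, Theorems 1 and 2). Let $\phi(x,\cdot)$ be differentiable on a compact interval, with derivative bounded uniformly in $x$. Suppose that $\max_x\phi(x,t)$ is attained for each $t$. Then this maximum is absolutely continuous in $t$, and for almost every $t$ its derivative equals $\phi_t(x,t)$ for every maximizer $x$.

The next three lemmas hold for an arbitrary schedule $s_A$. They are proved in Sections A.4–A.6.

**Lemma 1 (Monotone choices).**

1. *If $\gamma<\gamma'$ and $b\ge b'$, then $a\le a'$ for all $a\in P(b,\gamma)$ and $a'\in P(b',\gamma')$.*
2. *If $b\ge b'$, $a\in P(b,\gamma)$, and $a'\in P(b',\gamma)$, then $a\wedge a'\in P(b,\gamma)$ and $a\vee a'\in P(b',\gamma)$.*
3. *Given any $s_B$, if $(a,b)$ is optimal for $\gamma$ and $(a',b')$ is optimal for $\gamma'>\gamma$, then $a\le a'$ and $b\ge b'$.*

A *plan* is a pair of functions $\alpha,\beta\colon\Gamma\to[0,\infty]$ such that $\beta$ is weakly decreasing and $\alpha(\gamma)\in P(\beta(\gamma),\gamma)$ for every $\gamma$. By Lemma 1, $\alpha$ is then weakly increasing, and the selections in any consumer best response form a plan. Write $\mathcal V(\alpha,\beta)=\mathbb E_\gamma[V(\alpha(\gamma),\beta(\gamma),\gamma)]$. Let $U(\gamma)$ denote the maximal utility of type $\gamma$ given both schedules.

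**Lemma 2 (Revenue).**

1. *For every $s_B$, all consumer best responses give firm $B$ the same revenue. If one of them selects the plan $(\alpha,\beta)$, this revenue is*
$$\mathcal V(\alpha,\beta)+\tfrac12\mathbb E_\gamma[b^*(\gamma)]-U(\underline\gamma). \tag{2}$$
*Moreover, $U(\underline\gamma)\ge\Psi(\infty,\underline\gamma)$.*
2. *For every plan, there is a schedule $s_B$ under which a best response selects that plan and $U(\underline\gamma)=\Psi(\infty,\underline\gamma)$.*

**Lemma 3 (Tangents).** *Let $a\in P(b,\gamma)$ and $a'\in P(b',\gamma)$. If $b'\ne b$ and $b'$ lies weakly between $b$ and $b^*(\gamma)$, then $T(a',b',\gamma)>T(a,b,\gamma)$.*

### A.2 Proof of Theorem 1: Equilibrium

Assume $v_0\ge M$. Then $a^*+b^*=2/g\le2v_0$, so the candidate pairs are covered. By the definition of $s_B^*$,
$$s_B^*(\bar b)=W(0,\bar b,\underline\gamma)-W(0,\infty,\underline\gamma). \tag{3}$$

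**Consumer best response.** Coverage makes the stated purchases optimal. It remains to check the selections. Fix a type $\gamma$.

A finite price above $\bar b$ carries the same fee as $\bar b$, so it is no better. Nor is the price $\infty$: for every $a$, (F2) and (3) give
$$W(a,\bar b,\gamma)-W(a,\infty,\gamma)=\int_{\bar b}^\infty Q_B(a,t,\gamma)\,dt\ \ge\int_{\bar b}^\infty Q_B(0,t,\underline\gamma)\,dt=s_B^*(\bar b).$$
By this and its mirror image, some optimal pair lies in $[0,\bar a]\times[0,\bar b]$. Write it as $(a^*(x),b^*(y))$ with $x,y\in\Gamma$. At this pair, the partial derivatives of the consumer's objective in $a$ and $b$ are
$$Q_A(a^*(x),b^*(x),x)-Q_A(a^*(x),b^*(y),\gamma)\quad\text{and}\quad Q_B(a^*(y),b^*(y),y)-Q_B(a^*(x),b^*(y),\gamma).$$
If $x>\gamma$ and $x\ge y$, the first is negative by (F2) and $a^*(x)>0$, so the consumer gains by lowering $a$. If $y>\gamma$ and $y\ge x$, the second is positive and $b^*(y)<\bar b$, so he gains by raising $b$. Hence $\max\{x,y\}\le\gamma$. The mirror image gives $\min\{x,y\}\ge\gamma$. Thus $x=y=\gamma$.

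**Firm best response.** Take $s_A=s_A^*$. By Lemma 3, every plan has $V\le T\le\Psi(b^*(\gamma),\gamma)$ at each type. The plan $(a^*,b^*)$ is covered, so it attains this bound and maximizes $\mathcal V$. Under $s_B^*$, equation (3) gives
$$U(\underline\gamma)=W(0,\infty,\underline\gamma)-s_A^*(0)\le\Psi(\infty,\underline\gamma),$$
so $U(\underline\gamma)$ is as small as Lemma 2.1 allows. Therefore $s_B^*$ maximizes (2). The mirror image covers firm $A$. ∎

### A.3 Proof of Theorem 1: Uniqueness

Assume $v_0>M$. Fix an equilibrium with schedules $(s_A,s_B)$ and selections $(\hat a,\hat b)$. By Lemma 2, firm $B$ can induce any plan while holding $U(\underline\gamma)$ at its lower bound. So
$$U(\underline\gamma)=\Psi(\infty,\underline\gamma),\qquad\text{and}\qquad\mathcal V(\alpha,\beta)\le\mathcal V(\hat a,\hat b)\ \text{ for every plan }(\alpha,\beta). \tag{4}$$

Call a weakly decreasing function $\beta$ *safe* if, at almost every type with $\beta(\gamma)\ne\hat b(\gamma)$,

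- the price $\beta(\gamma)$ lies weakly between $\hat b(\gamma)$ and $b^*(\gamma)$, and
- some response to $\beta(\gamma)$ leaves $Q_0$ no higher than in equilibrium.

Complete a safe $\beta$ to a plan by using these responses, and by using $\hat a$ wherever $\beta=\hat b$. By Lemma 3, $V$ strictly rises at almost every type whose price changes. Hence (4) implies that
$$\text{every safe }\beta\text{ equals }\hat b\text{ almost everywhere.} \tag{5}$$

The next two lemmas are proved in Sections A.7 and A.8.

**Lemma 4 (Coverage).** *We have $\hat a+\hat b\le2v_0$ almost everywhere.*

**Lemma 5 (Continuity).** *The functions $\hat a$ and $\hat b$ are continuous on $(\underline\gamma,\bar\gamma)$, and $\hat b(\gamma)\to0$ as $\gamma\uparrow\bar\gamma$.*

Together they show that every interior type selects a covered pair.

**Strike prices.** We first check that $\hat b\wedge b^*$ is safe. Let $\gamma$ be an interior type with $\hat b(\gamma)>b^*(\gamma)$. By Lemma 5 and the intermediate value theorem, $b^*(\gamma)=\hat b(\gamma')$ for some interior $\gamma'>\gamma$. By Lemma 1.1, every $a\in P(b^*(\gamma),\gamma)$ is at most $\hat a(\gamma')$. So
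$$a+b^*(\gamma)\le\hat a(\gamma')+\hat b(\gamma')\le2v_0,$$
and $Q_0=0$. By (5) and continuity, $\hat b\le b^*$ on the interior. The mirror image gives $\hat a\le a^*$ there.

Now $b^*$ itself is safe. Since $b^*(\gamma)\ge\hat b(\gamma)$, Lemma 1.2 provides a response $a\le\hat a(\gamma)\le a^*(\gamma)$ to $b^*(\gamma)$, and this pair is covered. By (5) and continuity, $\hat b=b^*$ on the interior. The mirror image gives $\hat a=a^*$ there.

**Subscription fees.** Taking limits, $(a^*(\gamma),b^*(\gamma))$ is optimal for the two endpoint types as well. Fix $0\le b<b'\le\bar b$. The type for whom $b^*=b$ weakly prefers $b$ to $b'$, and the type for whom $b^*=b'$ has the reverse preference. Since $Q_B$ decreases in its own price,
$$(b'-b)\,Q_B^*(b')\le s_B(b)-s_B(b')\le(b'-b)\,Q_B^*(b).$$
As $Q_B^*$ is continuous, $s_B$ has derivative $-Q_B^*$ on $[0,\bar b]$. So $s_B-s_B^*$ is constant there.

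The pair $(0,\bar b)$ is optimal for $\underline\gamma$, so $0\in P(\infty,\underline\gamma)$ by Lemma 1.2. The equality in (4) therefore reads
$$W(0,\bar b,\underline\gamma)-s_A(0)-s_B(\bar b)=W(0,\infty,\underline\gamma)-s_A(0).$$
By (3), $s_B(\bar b)=s_B^*(\bar b)$. Thus $s_B=s_B^*$ on $[0,\bar b]$. The mirror image gives $s_A=s_A^*$ on $[0,\bar a]$. ∎

### A.4 Proof of Lemma 1

Let $\gamma\le\gamma'$, $b\ge b'$, $a\in P(b,\gamma)$, and $a'\in P(b',\gamma')$. Parts 1 and 2 are immediate if $a\le a'$, so suppose $a>a'$. Optimality of the two responses gives
$$\int_{a'}^aQ_A(t,b,\gamma)\,dt\le s_A(a')-s_A(a)\le\int_{a'}^aQ_A(t,b',\gamma')\,dt.$$
By (F2), the left integrand is at least the right one, strictly so if $\gamma<\gamma'$. Hence $\gamma=\gamma'$, which proves part 1. Both inequalities are then equalities, so $a$ and $a'$ are each responses to both $b$ and $b'$. This proves part 2.

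For part 3, part 1 and its mirror image show that $b\ge b'$ if and only if $a\le a'$. So we need only exclude the case $a>a'$ and $b<b'$. In that case, (F1) and (F2) make $W(a,b,\cdot)-W(a',b',\cdot)$ strictly increasing. Type $\gamma$ weakly prefers $(a,b)$ to $(a',b')$, so type $\gamma'$ strictly prefers it, a contradiction. ∎

### A.5 Proof of Lemma 2

**Part 1.** By Lemma 1.3, any two best responses select the same pair at each interior type where one of them is continuous. This excludes only countably many types, so their revenues agree. The bound on $U(\underline\gamma)$ holds because the consumer may decline to contract with firm $B$.

Evaluate all demands along the plan. The envelope theorem gives $U'=Q_B-Q_A=2Q_B+Q_0-1$ almost everywhere. Integrating by parts and using $(1-G)/g=b^*/2$,
$$\mathbb E_\gamma[U]=U(\underline\gamma)+\mathbb E_\gamma\big[\tfrac12b^*\,(2Q_B+Q_0-1)\big].$$
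Type $\gamma$ pays firm $B$ the fee $\Psi(\beta(\gamma),\gamma)-U(\gamma)$ and, in expectation, a further $\beta(\gamma)Q_B$. Averaging over types gives (2).

**Part 2.** Given a plan $(\alpha,\beta)$, define
$$u(\gamma)=\Psi(\infty,\underline\gamma)+\int_{\underline\gamma}^\gamma W_\gamma(\alpha(t),\beta(t),t)\,dt,\qquad s_B(b)=\max_{t\in\Gamma}\big\{\Psi(b,t)-u(t)\big\}.$$
Fix $b\in[0,\infty]$. By the envelope theorem, the maximand is absolutely continuous in $t$. For almost every $t$, its derivative is
$$W_\gamma(a,b,t)-W_\gamma(\alpha(t),\beta(t),t)\qquad\text{for every }a\in P(b,t).$$
By (F2), $W_\gamma$ weakly increases in $a$ and weakly decreases in $b$. If $b\le\beta(t)$, Lemma 1.2 lets us take $a\ge\alpha(t)$, so the derivative is nonnegative. If $b\ge\beta(t)$, we can take $a\le\alpha(t)$, so it is nonpositive.

Since $\beta$ is weakly decreasing, the maximum is attained at $t=\gamma$ when $b=\beta(\gamma)$, and at $t=\underline\gamma$ when $b=\infty$. Thus $s_B(\infty)=0$. Also, $s_B$ is continuous and $s_B(b)\ge\Psi(b,\underline\gamma)-\Psi(\infty,\underline\gamma)\ge0$, so $s_B$ is a schedule. Finally, $\Psi(b,\gamma)-s_B(b)\le u(\gamma)$ for all $b$, with equality at $b=\beta(\gamma)$. Hence $(\alpha(\gamma),\beta(\gamma))$ is optimal for type $\gamma$, and $U=u$. ∎

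### A.6 Proof of Lemma 3

Suppress $\gamma$, and write $Q=Q_B(a,b)$ and $Q'=Q_B(a',b')$. The price $b'$ is finite. If $b=\infty$, then $b'\ge b^*$, so $T(a',b')\ge\Psi(b')>\Psi(\infty)=T(a,b)$.

If $b$ is finite, then because demand strictly decreases in its own price,
$$\Psi(b')-\Psi(b)\ge W(a,b')-W(a,b)=\int_{b'}^bQ_B(a,t)\,dt>(b-b')\,Q.$$
Exchanging the two pairs and adding gives $(b-b')(Q'-Q)>0$. The number $b'-b^*$ is zero or has the sign of $b-b'$. Therefore
$$T(a',b')-T(a,b)>(b-b')Q+(b'-b^*)Q'-(b-b^*)Q=(b'-b^*)(Q'-Q)\ge0.\qquad∎$$

### A.7 Proof of Lemma 4

We check that the weakly decreasing function $\beta=\min\{\hat b,\ \max\{b^*,\ 2v_0-\hat a\}\}$ is safe. Fix a type with $\beta<\hat b$ and suppress it. Then $b^*\le\beta$ and $\hat a+\beta\ge2v_0$. By (F3), for every $a$,
$$W(a,\beta)-W(a,\hat b)=\int_\beta^{\hat b}Q_B(a,t)\,dt\le\int_\beta^{\hat b}S(t)\,dt,$$
with equality at $a=\hat a$. So $\hat a$, which is a response to $\hat b$, is also a response to $\beta$. With this response, $Q_0$ does not rise.

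By (5) and its mirror image, almost every type satisfies
$$\hat b\le\max\{b^*,\ 2v_0-\hat a\}\qquad\text{and}\qquad\hat a\le\max\{a^*,\ 2v_0-\hat b\}.$$
If such a type had $\hat a+\hat b>2v_0$, these inequalities would give $\hat a+\hat b\le a^*+b^*\le2v_0$, a contradiction. ∎

### A.8 Proof of Lemma 5

Fix $\gamma_0\in(\underline\gamma,\bar\gamma]$, and omit the type argument when it equals $\gamma_0$. Let $(a_-,b_-)$ be the left limit of $(\hat a,\hat b)$ at $\gamma_0$. If $\gamma_0$ is interior, let $(a_+,b_+)$ be the right limit. If $\gamma_0=\bar\gamma$, set $b_+=0$. The limit pairs are optimal for type $\gamma_0$. They are covered by Lemma 4, so $V=T$ at each of them.

**One-sided deviations.** Fix $b\in[b_+,b_-]$, and choose $\alpha(\gamma)\in P(b,\gamma)$ for each $\gamma$. By Lemma 1.1, $\alpha$ is weakly increasing. Its left limit $a_L$ at $\gamma_0$ lies in $P(b)$.

Replacing $(\hat a,\hat b)$ with $(\alpha,b)$ on $(\gamma_0-\delta,\gamma_0]$ yields a plan. By (4), this does not raise the average of $V$ over that interval. Letting $\delta\downarrow0$ gives
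$$V(a_L,b)\le T(a_-,b_-). \tag{6}$$
If $\gamma_0$ is interior, the same argument on $[\gamma_0,\gamma_0+\delta)$ gives a response $a_R\in P(b)$ with
$$V(a_R,b)\le T(a_+,b_+). \tag{7}$$
In that case we also have $a_L\le a_+$, by Lemma 1.1, because $b\ge b_+$ and $a_+\in P(b_+)$.

**The endpoint.** If $\gamma_0=\bar\gamma$, then $b^*=0$, so $V=T$. With $b=0$, inequality (6) reads $T(a_L,0)\le T(a_-,b_-)$. Lemma 3 forces $b_-=0$.

**No jumps.** Let $\gamma_0$ be interior. By the mirror image, it suffices to rule out $b_+<b_-$. Suppose that this inequality holds.

*Step 1: Firm $B$ faces monopoly demand across the gap.* Fix $b\in(b_+,b_-)$. If $b\ge b^*$, Lemma 3 and (6) give $T(a_L,b)>V(a_L,b)$. If $b<b^*$, Lemma 3 and (7) give $T(a_R,b)>V(a_R,b)$. In either case, some response to $b$ has $Q_0>0$, and hence $Q_B=S(b)$ by (F3). The envelope theorem in $b$ yields
$$\Psi(b_+)-\Psi(b_-)=\int_{b_+}^{b_-}S(t)\,dt. \tag{8}$$

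*Step 2: Both firms' prices jump.* For every $a\in P(b_+)$, the left side of (8) is at most
$$W(a,b_+)-W(a,b_-)=\int_{b_+}^{b_-}Q_B(a,t)\,dt.$$
Since $Q_B\le S$ and both are continuous, $Q_B(a,b_+)=S(b_+)$. By (F3), every response $a$ to $b_+$ thus satisfies $a+b_+\ge2v_0$. Applied to $a_+$, this and coverage give $a_++b_+=2v_0$. Applied to the response $a_L\le a_+$ in (6), with $b=b_+$, it gives $a_L=a_+$. So (6) becomes
$$T(a_+,b_+)\le T(a_-,b_-). \tag{9}$$
Moreover, $a_-\le2v_0-b_-<a_+$, so $\hat a$ also jumps at $\gamma_0$. The mirror images of Steps 1 and 2 therefore hold. In particular, $a_-+b_-=2v_0$.

*Step 3: Add the firms' conditions.* Both limit pairs sum to $2v_0$, and $v_A+v_B=2v_0$. So we can define the single event
$$D=\{b_+<v_B<b_-\}=\{a_-<v_A<a_+\},$$
which has positive probability for type $\gamma_0$. By (F3), $Q_B(a_\pm,b_\pm)=S(b_\pm)$. Substituting this and (8) into (9), and integrating by parts,
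$$0\ge\int_{b_+}^{b_-}S(t)\,dt+(b_+-b^*)S(b_+)-(b_--b^*)S(b_-)=\mathbb E_{\theta|\gamma_0}\big[(v_B-b^*)\mathbf 1_D\big].$$
The mirror image is $0\ge\mathbb E_{\theta|\gamma_0}[(v_A-a^*)\mathbf 1_D]$. Adding the two inequalities gives
$$0\ge\Big(2v_0-\frac2{g(\gamma_0)}\Big)\,\mathbb P_{\theta|\gamma_0}(D),$$
which contradicts $v_0>M$. ∎
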